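\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mainbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\baro}{{\overline{\Omega}}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Density by mollification in Sobolev, Besov and\\ Triebel--Lizorkin spaces on rough sets}
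\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, elementary proofs of the two density theorems of Caetano, Hewett and Moiola. In the Hilbert space setting these say that: (i) $\cD(\Omega)$ is dense in $H^s_\baro$ for all $s\in\R$ if $\Omega\subset\Rn$ is a thick domain with $|\partial\Omega|=0$; and (ii) $H^{s_1}_\Gamma$ is dense in $H^{s_2}_\Gamma$ if $\Gamma$ is a $d$-set and $-\frac{n-d}2-m-1<s_2\le s_1<-\frac{n-d}2-m$, $m\in\N_0$. In both cases we mollify and then repair the support, by truncation for (i) and by Taylor's formula for (ii). The proofs cover all the Besov and Triebel--Lizorkin spaces in the original theorems. They use no capacities, no spectral synthesis theorem, no trace or extension theorems and no wavelets. For Besov spaces, the proof of (ii) also yields the limiting value of $s_2$.\\[2mm]
\indent\emph{Keywords:} density, Besov space, Triebel--Lizorkin space, $d$-set, thick domain.\\
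\indent\emph{MSC:} 46E35, 28A80.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Two approximation problems in the Sobolev spaces $H^s(\Rn)$ arise in the study of acoustic scattering by fractal screens \cite[\S\S1--2]{CHM}:
\begin{itemize}
\item[Q1:] For which open sets $\Omega\subset\Rn$ do $\widetilde H^s(\Omega)$ and $H^s_\baro$ coincide?
\item[Q2:] For which closed sets $\Gamma\subset\Rn$ and exponents $s_1>s_2$ is $H^{s_1}_\Gamma$ dense in $H^{s_2}_\Gamma$?
\end{itemize}
Here $\widetilde H^s(\Omega)$ is the closure of $\cD(\Omega)=C_0^\infty(\Omega)$ in $H^s(\Rn)$, and $H^s_\Gamma$ consists of the elements of $H^s(\Rn)$ supported in $\Gamma$. We keep to these spaces in the introduction, and work with Besov and Triebel--Lizorkin spaces afterwards.

For Q1, equality is classical when $\Omega$ is a $C^0$ domain \cite[Thm.~3.29]{McLean}. Caetano, Hewett and Moiola \cite[Cors.~4.17, 4.18]{CHM} proved that
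\[
\text{if $\Omega$ is thick and $|\partial\Omega|=0$ then $\widetilde H^s(\Omega)=H^s_\baro$ for all $s\in\R$.}
\]
Their proof rests on Triebel's wavelet bases on thick domains \cite[Thms.~2.33, 3.13]{Tri08} and on nullity results from potential theory. The later density results for self-similar sets in \cite{CCH} build on this theorem. In \S\ref{sec:Equality} we prove it by cutting a function off near the boundary and mollifying. The part removed is small because a polynomial cannot be small on a fixed fraction of a ball without being small on the whole ball.

For Q2, the main result is \cite[Thm.~6.14]{CHM}:
\begin{gather*}
\text{if $\Gamma$ is a $d$-set, $0<d<n$, and }-\tfrac{n-d}2-m-1<s_2\le s_1<-\tfrac{n-d}2-m,\ m\in\N_0,\\
\text{then $H^{s_1}_\Gamma$ is dense in $H^{s_2}_\Gamma$.}
\end{gather*}
It is deduced there by duality from a description of the kernel of a trace operator. That description requires the restriction and extension theorems of Jonsson and Wallin \cite{JW}, Netrusov's spectral synthesis theorem \cite[Thm.~10.1.1]{AH}, capacity estimates and, for Besov spaces, interpolation. The closest later work we know of is by Hinz, Chandler-Wilde and Hewett \cite{HCH}. For Bessel potential spaces they replace the extension operators by fine continuity, and so treat much more general measures, as well as $d=n$ and certain limiting exponents. Their argument still relies on Netrusov's theorem.

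Our main contribution, in \S\ref{sec:Density}, is a direct proof that writes down the approximations. Let $\mu=\cH^d|_\Gamma$. Mollifying $u\in H^s_\Gamma$ at scale $r$ gives a function supported within distance $r$ of $\Gamma$. By Fubini's theorem this function is a superposition of translates, by vectors $h$ with $|h|\le2r$, of measures $f_h\mu$ carried by $\Gamma$. Replacing each translation by its Taylor polynomial of degree $m$ in $h$ puts the support back on $\Gamma$, at a cost that tends to zero with $r$. This shows that the sums
\[
\sum_{|\beta|\le m}D^\beta(f^\beta\mu),\qquad f^\beta\in L_2(\mu),
\]
are dense in $H^s_\Gamma$ for every $s$ in the interval, which answers Q2. The description of the kernel of the trace operator becomes a corollary.

Several ingredients have a long history. Mollifying a distribution and exploiting the thinness of the resulting support is the idea of the Beurling--Pollard argument in harmonic analysis (see \cite{Kahane}). Taylor polynomials averaged against $\mu$ are the building blocks of the extension operator in \cite[Ch.~VI]{JW}, and our construction is the transpose of such an average at a single scale. Lemma~\ref{lem:measure} is a dual form of the usual trace inequality (cf.\ \cite[\S18]{Tri97}). The combination of local polynomial approximation with a Remez-type inequality \cite{BG}, used in \S\ref{sec:Equality}, is familiar from work on regular sets such as \cite{Shv,IV}.

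Sections \ref{sec:Equality} and \ref{sec:Density} are independent of each other, and no result of \cite{CHM} is used.

\section{Preliminaries}\label{sec:Prelim}

We write $\|\cdot\|_p$ for the quasi-norm of $L_p(\Rn)$, $p'$ for the conjugate exponent and $B(x,r)$ for a closed ball. The constants implied by $\lesssim$ may depend on the exponents, the underlying set and the fixed auxiliary functions, but not on the scale or on the function being estimated.

Fix $\psi_0\in\cS(\Rn)$ whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Put $\psi:=\psi_0-2^{-n}\psi_0(\cdot/2)$ and $\psi_k:=2^{kn}\psi(2^k\cdot)$ for $k\in\N$, so that $u=\sum_{k\ge0}\psi_k*u$ in $\cS'(\Rn)$. The Besov quasi-norm is
\[
\|u|B^s_{p,q}\|:=\big\|\big(2^{ks}\|\psi_k*u\|_p\big)_{k\ge0}\big|\ell_q\big\|,
\]
and the Triebel--Lizorkin quasi-norm $\|u|F^s_{p,q}\|$ is obtained by taking the $\ell_q$ quasi-norm before the $L_p$ one. The letter $A$ stands for either $B$ or $F$. For $\Omega$ open and $\Gamma$ closed, $\widetilde A^s_{p,q}(\Omega)$ is the closure of $\cD(\Omega)$ in $A^s_{p,q}=A^s_{p,q}(\Rn)$, and $A^s_{p,q,\Gamma}:=\{u\in A^s_{p,q}:\supp u\subset\Gamma\}$. Both are closed subspaces. The Bessel potential spaces are $H^s_p=F^s_{p,2}$, $1<p<\infty$, and $H^s=B^s_{2,2}$.

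We use the following textbook facts, in which $s\in\R$ and $0<p,q<\infty$.
\begin{enumerate}[(P1)]
\item $\cD(\Rn)$ is dense in $A^s_{p,q}$, and for every $t>s$ \cite[\S\S2.3.2, 2.3.3]{Tri83}
\[
B^t_{p,\infty}\hookrightarrow B^s_{p,\min\{p,q\}}\hookrightarrow A^s_{p,q}\hookrightarrow B^s_{p,\max\{p,q\}}.
\]
\item Pointwise multiplication by a smooth $\chi$ with $|D^\beta\chi|\le c_\beta$ is bounded on $A^s_{p,q}$, and so is a Fourier multiplier with symbol satisfying $|D^\beta\omega(\xi)|\le c_\beta(1+|\xi|)^{-|\beta|}$. The bounds depend on $\chi$ and $\omega$ only through finitely many $c_\beta$ \cite[\S\S2.3.7, 2.8.2]{Tri83}.
\item If $1<p,q<\infty$, the distributional pairing extends to identify the dual of $A^s_{p,q}$ with $A^{-s}_{p',q'}$ \cite[\S2.11.2]{Tri83}.
\end{enumerate}

Fix also $\varphi\in\cD(\Rn)$ supported in $B(0,1)$ with $\int\varphi=1$, and put $\varphi_j:=2^{jn}\varphi(2^j\cdot)$, $j\in\N$. The next lemma is standard.

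\begin{lem}\label{lem:moll}
Let $0<p,q<\infty$.
\begin{enumerate}[(i)]
\item If $s\in\R$ and $u\in A^s_{p,q}$ then $\varphi_j*u\to u$ in $A^s_{p,q}$. Moreover, $u$ is the limit of $\chi(\cdot/R)u$ as $R\to\infty$, for any $\chi\in\cD(\Rn)$ equal to $1$ near the origin.
\item If $p\ge1$, $s<0$ and $u\in B^s_{p,q}$ then $\big(2^{js}\|\varphi_j*u\|_p\big)_{j\in\N}\in\ell_q$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Both families of operators are uniformly bounded by (P2), and both tend to the identity on the dense subspace $\cD(\Rn)$.

(ii) Take an integer $N\ge|s|$. As $\hat\psi$ has compact support not containing $0$, there is $\eta\in\cS(\Rn)$ with $\psi=(\Delta^N\eta)*\psi$. Rescaling and moving $\Delta^N$ onto $\varphi_j$, we get from Young's inequality that $\|\varphi_j*\psi_k*u\|_p\lesssim2^{2N(j-k)}\|\psi_k*u\|_p$ for $k>j$. For $k\le j$ we simply use $\|\varphi_j*\psi_k*u\|_p\lesssim\|\psi_k*u\|_p$. Hence
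\[
2^{js}\|\varphi_j*u\|_p\lesssim\sum_{k\ge0}2^{-|s||j-k|}\,2^{ks}\|\psi_k*u\|_p,
\]
and convolution with $(2^{-|s||k|})_k$ is bounded on $\ell_q$.
\end{proof}

\begin{defn}
Let $0\le d\le n$. A non-empty closed set $\Gamma\subset\Rn$ is a \emph{$d$-set} if the measure $\mu:=\cH^d|_\Gamma$ satisfies $r^d\lesssim\mu(B(x,r))\lesssim r^d$ for $x\in\Gamma$ and $0<r\le1$.
\end{defn}

For $d=n$ this just means that $|\Gamma\cap B(x,r)|\gtrsim r^n$. We write $\Gamma_r:=\{y\in\Rn:\dist(y,\Gamma)\le r\}$.

\section{Equality between \texorpdfstring{$\widetilde A^s_{p,q}(\Omega)$ and $A^s_{p,q,\baro}$}{tilde and subscript spaces}}\label{sec:Equality}

Throughout this section $\Omega$ is a proper domain, that is, an open set other than $\emptyset$ and $\Rn$. The inclusion $\widetilde A^s_{p,q}(\Omega)\subset A^s_{p,q,\baro}$ always holds, so only the converse needs proof. Cubes have edges parallel to the axes, and $l(Q)$ denotes edge length.

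\begin{defn}[{\cite[Def.~3.1]{Tri08}, \cite[Def.~4.5]{CHM}}]
$\Omega$ is \emph{$E$-thick} if, for every $j\in\N$ and every open cube $Q\subset\Omega$ with $l(Q)\sim\dist(Q,\partial\Omega)\sim2^{-j}$, there is an open cube $Q'\subset\Omega^c$ with
\[
l(Q')\sim\dist(Q',\partial\Omega)\sim\dist(Q,Q')\sim2^{-j}.
\]
The constants for $Q'$ may depend only on $\Omega$ and on the constants for $Q$. The domain is \emph{$I$-thick} if the same holds with $Q\subset\Omega^c$ and $Q'\subset\Omega$, and \emph{thick} if it has both properties.
\end{defn}

We use thickness only through the following consequence.

\begin{lem}\label{lem:thick}
If $\Omega$ is $E$-thick then $\Omega^c$ is an $n$-set. If $\Omega$ is $I$-thick then $\baro$ is an $n$-set.
\end{lem}
\begin{proof}
Let $\Gamma$ be $\Omega^c$ or $\baro$ respectively. Take $y\notin\Gamma$ with $\delta:=\dist(y,\Gamma)=\dist(y,\partial\Omega)<1$, and $j\in\N$ with $2^{-j}\le\delta<2^{1-j}$. Thickness, applied to the cube with centre $y$ and diameter $2^{-j}$, gives $|\Gamma\cap B(y,C\delta)|\gtrsim\delta^n$, with $C$ independent of $y$.

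Now let $x\in\Gamma$, $0<t<1$ and $E:=\Gamma\cap B(x,(C+1)t)$. By the above, the Hardy--Littlewood maximal function of $1_E$ is bounded below on $B(x,t)\setminus\Gamma$ by a fixed positive constant. The weak $(1,1)$ inequality gives $|B(x,t)\setminus\Gamma|\lesssim|E|$. The rest of $B(x,t)$ lies in $E$, so $t^n\lesssim|E|$.
\end{proof}

\begin{lem}\label{lem:remez}
Let $M\in\N$ and $\theta>0$. If $B$ is a ball and $g\in L_1(B)$ vanishes on a set $E\subset B$ with $|E|\ge\theta|B|$, then
\[
\int_B|g|\le c(n,M,\theta)\int_B|g-P|\qquad\text{for all polynomials $P$ of degree at most $M$.}
\]
\end{lem}
\begin{proof}
Since $|P|=|g-P|$ on $E$, it suffices to show that $\int_B|P|\lesssim\int_E|P|$, and we may take $B=B(0,1)$. If this failed, there would be sets $E_i\subset B$ with $|E_i|\ge\theta|B|$ and polynomials $P_i$ of degree at most $M$ with $\int_B|P_i|=1$ and $\int_{E_i}|P_i|\to0$. Along a subsequence $P_i$ converges uniformly on $B$ to a polynomial $P\ne0$, so $\int_{E_i}|P|\to0$. But the zero set of $P$ is null, so for some $\eta>0$ we have $|B\cap\{|P|\le\eta\}|\le\theta|B|/2$. Then $\int_{E_i}|P|\ge\eta\theta|B|/2$, a contradiction.
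\end{proof}

We need two more standard facts about spaces on $\Rn$. Let $0<p,q<\infty$, let $s>\sigma_p:=n(1/p-1)_+$, and fix an integer $M>s$.
\begin{enumerate}[(P1)]\setcounter{enumi}{3}
\item \emph{Oscillations} \cite[Thm.~3.5.1]{Tri92}. Every $g\in B^s_{p,q}$ is locally integrable and satisfies
\[
\int_0^1\big(t^{-s}\|\osc_tg\|_p\big)^q\,\frac{dt}t<\infty,\qquad\text{where }\ \osc_tg(x):=\inf_{\deg P\le M}t^{-n}\int_{B(x,t)}|g-P|.
\]
As $\osc_tg\le2^n\osc_{t'}g$ for $t\le t'\le2t$, it follows that $t^{-s}\|\osc_tg\|_p\to0$ as $t\to0$.
\item \emph{Atoms of a single size} \cite[Thm.~13.8]{Tri97}. Let $Q$ run over finitely many dyadic cubes of edge length $r=2^{-j}$, $j\in\N$. If $a_Q$ is smooth, $\supp a_Q\subset3\overline Q$ and $|D^\beta a_Q|\le\lambda_Qr^{-|\beta|}$ for $|\beta|\le M$, then $\|\sum_Qa_Q|B^s_{p,q}\|\lesssim r^{-s}(\sum_Qr^n\lambda_Q^p)^{1/p}$.
\end{enumerate}

\begin{prop}\label{prop:nset}
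Let $\Gamma$ be an $n$-set, $0<p,q<\infty$ and $s>\sigma_p$. If $g\in A^s_{p,q}$ vanishes a.e.\ on $\Gamma$ then $g\in\widetilde A^s_{p,q}(\Gamma^c)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:moll}(i) we may assume that $g$ has compact support. Let $r=2^{-j}$ and $h_j:=g1_{\Gamma_{2r}}$. Then $\varphi_j*(g-h_j)\in\cD(\Gamma^c)$ and $\varphi_j*g\to g$, so it suffices to show that $\varphi_j*h_j\to0$ in $A^s_{p,q}$.

Write $\varphi_j*h_j=\sum_Q\varphi_j*(h_j1_Q)$, summing over the dyadic cubes of edge length $r$. The terms are as in (P5), with $\lambda_Q=c\,r^{-n}\int_Q|h_j|$. Put $t:=(\sqrt n+3)r$. If $\lambda_Q\ne0$ then $Q$ meets $\Gamma_{2r}$. So for each $x\in Q$ the ball $B(x,t)$ contains both $Q$ and a ball of radius $r$ centred on $\Gamma$. Thus $g$ vanishes on a fixed fraction of $B(x,t)$, and Lemma~\ref{lem:remez} gives $\lambda_Q\lesssim\osc_tg(x)$. Integrating the $p$th power over $x\in Q$, summing over $Q$ and using (P1) and (P5), we find that
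\[
\|\varphi_j*h_j|A^s_{p,q}\|\lesssim r^{-s}\Big(\sum_Qr^n\lambda_Q^p\Big)^{1/p}\lesssim t^{-s}\|\osc_tg\|_p.
\]
This tends to $0$ by (P4), because $g\in B^s_{p,\max\{p,q\}}$.
\end{proof}

The answer to Q1 follows at once.

\mainbox{\begin{thm}\label{thm:thick}
Let $\Omega$ be a proper domain with $|\partial\Omega|=0$. Then $\widetilde A^s_{p,q}(\Omega)=A^s_{p,q,\baro}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\Omega$ is $E$-thick, $0<p,q<\infty$ and $s>\sigma_p$;
\item $\Omega$ is $I$-thick, $1<p,q<\infty$ and $s<0$.
\end{enumerate}
If $\Omega$ is thick and $1<p,q<\infty$, then the equality holds for all $s\ne0$, and $\widetilde H^s_p(\Omega)=H^s_{p,\baro}$ for all $s\in\R$.
\end{thm}}
\begin{proof}
(i) An element of $A^s_{p,q,\baro}$ vanishes a.e.\ on $\Omega^c$, since $|\partial\Omega|=0$. Apply Lemma~\ref{lem:thick} and Proposition~\ref{prop:nset} with $\Gamma=\Omega^c$.

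(ii) By (P3) and the Hahn--Banach theorem, it suffices to show that any $g\in A^{-s}_{p',q'}$ which annihilates $\cD(\Omega)$ also annihilates $A^s_{p,q,\baro}$. Such a $g$ is a function vanishing a.e.\ on $\Omega$, hence a.e.\ on the $n$-set $\baro$. By Proposition~\ref{prop:nset} it is a limit in $A^{-s}_{p',q'}$ of elements of $\cD(\baro^c)$, and each of these annihilates $A^s_{p,q,\baro}$.

It remains to consider $H^0_p=L_p$. Here the claim is just the density of $\cD(\Omega)$ in $L_p(\Omega)$, again because $|\partial\Omega|=0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:thick} contains \cite[Thms.~4.12, 4.16 and Cors.~4.17, 4.18]{CHM}. Two hypotheses made there are not needed: $s>n(1/q-1)$ in (i) when $A=F$, and $(\baro)^\circ=\Omega$ in (ii).
\end{rem}

\section{Density of \texorpdfstring{$A^{s_1}_{p,q_1,\Gamma}$ in $A^{s_2}_{p,q_2,\Gamma}$}{subscript spaces}}\label{sec:Density}

In this section $\Gamma$ is a $d$-set with $0\le d\le n$, $\mu=\cH^d|_\Gamma$, $1\le p<\infty$ and $m\in\N_0$. We set
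\[
\kappa:=\frac{n-d}{p'}\qquad\text{and}\qquad
\cM_{p,m}(\Gamma):=\Big\{\sum_{|\beta|\le m}D^\beta(f^\beta\mu):\ f^\beta\in L_p(\mu)\Big\}.
\]
The elements of $\cM_{p,m}(\Gamma)$ are tempered distributions supported in $\Gamma$. We first determine their regularity.

\begin{lem}\label{lem:measure}
For $f\in L_p(\mu)$, $k\in\N_0$ and each multi-index $\beta$,
\[
\|D^\beta\psi_k*(f\mu)\|_p\lesssim2^{k(\kappa+|\beta|)}\|f|L_p(\mu)\|.
\]
Consequently $\cM_{p,m}(\Gamma)\subset A^s_{p,q,\Gamma}$ for all $s<-\kappa-m$ and $0<q<\infty$.
\end{lem}
\begin{proof}
We have $D^\beta\psi_k=2^{k|\beta|}\eta_k$, where $\eta_k=2^{kn}\eta(2^k\cdot)$ and $\eta$ is $D^\beta\psi_0$ or $D^\beta\psi$. Every cube of edge length $2^{-k}$ has $\mu$-measure $\lesssim2^{-kd}$. Tiling $\Rn$ by such cubes and using the rapid decay of $\eta$, we get $\int|\eta_k(z-x)|\,d\mu(x)\lesssim2^{k(n-d)}$, uniformly in $z$. By H\"older's inequality,
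\[
|\eta_k*(f\mu)(z)|^p\lesssim2^{k(n-d)(p-1)}\int|\eta_k(z-x)|\,|f(x)|^p\,d\mu(x).
\]
Integration in $z$ gives the estimate. It shows that $\cM_{p,m}(\Gamma)\subset B^{-\kappa-m}_{p,\infty}$, and the last claim follows from (P1).
\end{proof}

The next proposition moves a function supported near $\Gamma$ onto $\Gamma$. When $\Gamma$ is a single point, the construction is the usual multipole expansion.

\begin{prop}\label{prop:taylor}
Let $0<r\le1$ and let $w\in L_p(\Rn)$ be a Borel function vanishing outside $\Gamma_r$. Then there is $v\in\cM_{p,m}(\Gamma)$ such that
\begin{equation}\label{eq:key}
\|\psi_k*(w-v)\|_p\lesssim(2^kr)^{\kappa+l}\,\|w\|_p\qquad\text{for }k\in\N_0\text{ and }l\in\{m,m+1\}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1. We write $w$ as a superposition of translated measures.} Let $b(y):=\mu(B(y,2r))$. For $y\in\Gamma_r$ the ball $B(y,2r)$ contains a ball of radius $r$ centred on $\Gamma$, so $b(y)\gtrsim r^d$. By Fubini's theorem,
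\begin{equation}\label{eq:fubini}
\int_{|h|\le2r}\int F(x+h)\,d\mu(x)\,dh=\int_{\Rn}F(y)\,b(y)\,dy
\end{equation}
for Borel functions $F$ with $F\ge0$ or $Fb\in L_1(\Rn)$. Put $\rho:=w/b$ on $\Gamma_r$ and $\rho:=0$ elsewhere, and define $f_h(x):=\rho(x+h)$ for $x\in\Gamma$. H\"older's inequality in $h$, followed by \eqref{eq:fubini} with $F=|\rho|^p$, gives
\begin{equation}\label{eq:mass}
\int_{|h|\le2r}\|f_h|L_p(\mu)\|\,dh\lesssim r^{n/p'}\Big(\int_{\Gamma_r}|w|^p\,b^{1-p}\Big)^{1/p}\lesssim r^\kappa\|w\|_p.
\end{equation}
Fix $k$ and let $G_h:=\psi_k*(f_h\mu)$. Taking $F(y)=\rho(y)\psi_k(z-y)$ in \eqref{eq:fubini}, we obtain
\[
\psi_k*w(z)=\int_{|h|\le2r}G_h(z-h)\,dh.
\]

\emph{Step 2. We expand the translations.} Define, independently of $k$,
\[
v:=\sum_{|\beta|\le m}D^\beta(f^\beta\mu),\qquad f^\beta:=\int_{|h|\le2r}\frac{(-h)^\beta}{\beta!}\,f_h\,dh.
\]
By \eqref{eq:mass} and Minkowski's inequality $f^\beta\in L_p(\mu)$, so $v\in\cM_{p,m}(\Gamma)$. Moreover,
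\begin{equation}\label{eq:remainder}
\psi_k*(w-v)=\int_{|h|\le2r}\Big(G_h(\cdot-h)-\sum_{|\beta|\le m}\frac{(-h)^\beta}{\beta!}D^\beta G_h\Big)\,dh.
\end{equation}
By Taylor's formula with integral remainder, the $L_p$ norm of the bracket is
\[
\lesssim|h|^l\max_{|\beta|=l}\|D^\beta G_h\|_p
\]
for $l=m+1$. The same bound holds for $l=m$: expand only to degree $m-1$ and estimate the terms of degree $m$ separately (for $m=0$ this is the triangle inequality). By Lemma~\ref{lem:measure}, the bound is $\lesssim r^l2^{k(\kappa+l)}\|f_h|L_p(\mu)\|$. Inserting this in \eqref{eq:remainder} and using \eqref{eq:mass} gives \eqref{eq:key}.
\end{proof}

We can now answer Q2.

\mainbox{\begin{thm}\label{thm:main}
Let $\Gamma$ be a $d$-set in $\Rn$ with $0\le d\le n$. Let $1\le p<\infty$, $0<q,q_1,q_2<\infty$ and $m\in\N_0$, and let
\[
I_m:=\Big(-\frac{n-d}{p'}-m-1,\ -\frac{n-d}{p'}-m\Big).
\]
Then $\cM_{p,m}(\Gamma)$ is a dense subspace of $A^s_{p,q,\Gamma}$ for every $s\in I_m$. Hence, for $s_2\le s_1$ in $I_m$,
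\[
A^{s_1}_{p,q_1,\Gamma}\ \text{ is dense in }\ A^{s_2}_{p,q_2,\Gamma}.
\]
In particular $B^{s_1}_{p,q_1,\Gamma}$ is dense in $B^{s_2}_{p,q_2,\Gamma}$ and, for $p>1$, $H^{s_1}_{p,\Gamma}$ is dense in $H^{s_2}_{p,\Gamma}$.
\end{thm}}

\noindent If $s_1=s_2$ and $q_1>q_2$, the first space need not be contained in the second, and the assertion is that their intersection is dense in the second.

\begin{proof}
Write $s=-\kappa-m-a$ with $0<a<1$, and let $u\in A^s_{p,q,\Gamma}$. Put $u_j:=\varphi_j*u$ and $\varepsilon_j:=2^{js}\|u_j\|_p$. By Lemma~\ref{lem:moll} and (P1), $u_j\to u$ in $A^s_{p,q}$ and $\varepsilon_j\to0$. Since $u_j$ vanishes outside $\Gamma_{2^{-j}}$, Proposition~\ref{prop:taylor} provides $v_j\in\cM_{p,m}(\Gamma)$ with
\begin{equation}\label{eq:blocks}
2^{ks}\|\psi_k*(u_j-v_j)\|_p\lesssim\varepsilon_j\min\big\{2^{-a(k-j)},\,2^{(1-a)(k-j)}\big\},\qquad k\in\N_0.
\end{equation}
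The minimum decays geometrically in $|k-j|$. Therefore
\[
\|u_j-v_j|A^s_{p,q}\|\lesssim\|u_j-v_j|B^s_{p,\min\{p,q\}}\|\lesssim\varepsilon_j\to0,
\]
and $v_j\to u$. With Lemma~\ref{lem:measure}, this proves the first assertion. The others follow because $\cM_{p,m}(\Gamma)$ does not depend on $s$ or $q$.
\end{proof}

The case $0<d<n$, $1<p,q_1,q_2<\infty$ gives \cite[Thm.~6.14]{CHM}. It was asked in \cite[Rmks.~6.9, 6.15]{CHM} whether $s_2$ may be the left endpoint of $I_m$. For Besov spaces, and so for $H^s$, the same estimate shows that it may.

\begin{cor}[Limiting case]
With $\Gamma$, $p$, $q$ and $m$ as in Theorem~\ref{thm:main}, let $s=-\kappa-m-1$. Then $\cM_{p,m}(\Gamma)$ is dense in $B^s_{p,q,\Gamma}$, and hence so is $A^{s_1}_{p,q_1,\Gamma}$ for all $s_1\in I_m$ and $0<q_1<\infty$.
\end{cor}
\begin{proof}
For $u\in B^s_{p,q,\Gamma}$, \eqref{eq:blocks} holds with $a=1$, so that $\|u_j-v_j|B^s_{p,q}\|^q\lesssim j\varepsilon_j^q$. By Lemma~\ref{lem:moll}(ii), $\sum_j\varepsilon_j^q<\infty$. Hence $\liminf_jj\varepsilon_j^q=0$, and a subsequence of $(v_j)$ converges to $u$.
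\end{proof}

We make no claim about $F^s_{p,q}$ with $q\ne p$ at the endpoint; for limiting results in Bessel potential spaces see \cite{HCH}. Finally, we recover the description of the kernel of the trace operator from which the proof in \cite{CHM} starts.

\begin{cor}[Kernel of the trace operator]
Let $1<p,q<\infty$ and $\frac{n-d}p+m<s<\frac{n-d}p+m+1$. The map $g\mapsto(D^\beta g|_\Gamma)_{|\beta|\le m}$ extends from $\cD(\Rn)$ to a bounded operator $\Tr_{\Gamma,m}$ on $A^s_{p,q}$ with components in $L_p(\mu)$, and
\[
\ker\Tr_{\Gamma,m}=\widetilde A^s_{p,q}(\Gamma^c).
\]
\end{cor}
\begin{proof}
Let $|\beta|\le m$ and $f\in L_{p'}(\mu)$. By Lemma~\ref{lem:measure} with $p'$ in place of $p$, and by (P1) and (P3),
\[
\Big|\int f\,D^\beta g\,d\mu\Big|=|\langle D^\beta(f\mu),g\rangle|\lesssim\|f|L_{p'}(\mu)\|\,\|g|A^s_{p,q}\|,\qquad g\in\cD(\Rn).
\]
So the extension exists, and its kernel is the set of $g$ annihilated by $\cM_{p',m}(\Gamma)$. By Theorem~\ref{thm:main}, this is the set of $g$ annihilated by $A^{-s}_{p',q',\Gamma}$. The latter space is the annihilator of $\cD(\Gamma^c)$, so the Hahn--Banach theorem completes the proof.
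\end{proof}

\begin{rem}
Give the range of $\Tr_{\Gamma,m}$ the quotient norm. The adjoint of $\Tr_{\Gamma,m}$ then maps the dual of the range isomorphically onto the annihilator of $\ker\Tr_{\Gamma,m}$, which by the corollary is $A^{-s}_{p',q',\Gamma}$. This is \cite[Thm.~6.13]{CHM}.
\end{rem}

\end{document}
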